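# Anisotropic power-law inflation without tuning in the Sáez-Ballester theory and its modification coupled to a vector field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anisotropic power-law inflation was recently found for a scalar field with kinetic term $w\phi^nX^{\bar m}$, potential $V_0\phi^k$ and coupling $\phi^{2m}F^2$. It was found at only one value $n=n_c$, and its stability was examined only locally and only for $\bar m=1$. We determine the late-time behavior of every expanding diagonal Bianchi type I solution with a nonzero electric field, for all real $n$, all $\bar m\ge1$ and $2m>k>0$. The tuning of $n$ is unnecessary. On a whole interval $n_c<n\le n_1$, every solution approaches an anisotropic power law whose exponents depend only on $m/k$. On the next interval, $n_1<n<n_2$, generic solutions approach a second anisotropic power law, supported by an oscillating scalar field. The anisotropy decays generically for $n\ge n_2$ and always for $n<n_c$. At $n=n_c$ we prove global convergence for every $\bar m$, with a sharp threshold in the couplings. All thresholds are explicit, and no slow-roll or small-anisotropy approximation is made.

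## I. Introduction

The large-angle anomalies of the cosmic microwave background [1] have renewed interest in whether inflation must erase spatial anisotropy. The cosmic no-hair conjecture [2] says that it must. Wald proved this for expanding Bianchi models other than type IX with a positive cosmological constant, under energy conditions on the remaining matter [3].

Kanno, Soda, and Watanabe (KSW) showed that a coupling $f^2(\phi)F^2$ evades this conclusion [4,5]. When $V$ and $f$ are exponential, their model has an exact anisotropic power-law solution. Its linear stability is known in curved axisymmetric spacetimes [6], in general Bianchi type I spacetimes [7], and with several vector fields [8]. Ohashi, Soda, and Tsujikawa extended the solution to all scaling Lagrangians, computed its eigenvalues, and established stability for small anisotropy [9]. Non-exponential functions have been discussed by following the fixed point as their slopes vary [7,10].

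Do, Dong, Nguyen, and Singh [11] brought this mechanism to the Sáez-Ballester (SB) theory [12], whose kinetic term is $w\phi^nX$. Their solution requires $n=-2$, where the theory is the KSW model in another field variable. They also proposed a modified SB model with kinetic term $w\phi^nX^{\bar m}$. They found a power-law solution of it for one value of $n$ and left its stability open.

This paper treats all values of $n$ and arbitrarily large initial anisotropy. The main finding is that the tuned exponent is the endpoint of an interval on which anisotropic power laws attract. Inside this interval the theory is not scale covariant, so the results of Refs. [5–9] do not apply. We also prove that the tuned solution of the modified model is a global attractor. To our knowledge both results are new.

The tools have precedents. Monotone functions are standard in Bianchi cosmology [13]. Oscillating scalar fields were averaged in Refs. [14,15] and, rigorously, in Ref. [16]. Describing fast motion by invariant measures follows Ref. [17], and using symplectic non-squeezing to obstruct convergence follows Ref. [18].

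The paper is arranged as follows. (i) Section II sets up the model. (ii) Section III gives the power-law solutions and states the classification. (iii) Section IV proves it for $n\le n_c$. (iv) Section V treats $n>n_c$. (v) Section VI proves the genericity statement. (vi) Section VII concludes. Two auxiliary facts are proved in the appendices.

## II. Model setup

With $M_p=1$, $\phi>0$ and $X=-\frac12\partial_a\phi\,\partial^a\phi$, the action is

$$
S=\int d^4x\sqrt{-g}\left[\frac R2+w\phi^nX^{\bar m}-V_0\phi^k-\frac14f_0^2\phi^{2m}F_{ab}F^{ab}\right].\tag{2.1}
$$

We assume $w,V_0,f_0>0$, $\bar m\ge1$ and $2m>k>0$. This contains the inflationary regime $m\gg k$ of Ref. [11]. The SB theory is the case $\bar m=1$.

We allow three independent scale factors,

$$
ds^2=-dt^2+e^{2\alpha-4\sigma}dx_1^2+e^{2\alpha+2\sigma}\left(e^{2\sqrt3\sigma_-}dx_2^2+e^{-2\sqrt3\sigma_-}dx_3^2\right),\tag{2.2}
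$$

with $\phi=\phi(t)$ and $A=A_1(t)\,dx_1$. Reference [11] has $\sigma_-=0$. Write

$$
H=\dot\alpha,\quad \Sigma=\dot\sigma,\quad \Sigma_-=\dot\sigma_-,\quad \tau=\alpha+\sigma,\quad h=\dot\tau,\quad \mathcal V=e^{3\alpha},\quad \varphi=\ln\phi .
$$

The Maxwell equation integrates to give the electric energy density $\rho=\frac12p_A^2f_0^{-2}e^{-2m\varphi-4\tau}$, and we take $p_A\neq0$. The other matter variables are

$$
V=V_0e^{k\varphi},\quad P=w\phi^nX^{\bar m},\quad \Pi=\frac{\partial P}{\partial\dot\varphi},\quad K=(2\bar m-1)P,\quad \mathcal E=K+V+\rho .
$$

We use the constants

$$
\begin{gathered}
M=\frac{2m}{k},\qquad \Lambda=\frac mk+\frac12>1,\qquad \gamma=\frac1\Lambda,\qquad \mu=1-\frac1{2\bar m},\\
n_c=k-(k+2)\bar m,\qquad \beta=\frac12+\frac{n-n_c}{2\bar mk}.
\end{gathered}\tag{2.3}
$$

They satisfy $n+2\bar m=2\bar mk(\beta-\mu)$. Since $P=w2^{-\bar m}e^{(n+2\bar m)\varphi}|\dot\varphi|^{2\bar m}$, there is a constant $C_0>0$ such that

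$$
\Pi\dot\varphi=2\bar mP,\qquad |\Pi|=C_0P^\mu V^{\beta-\mu}.\tag{2.4}
$$

The field equations are

$$
3H^2=3\Sigma^2+3\Sigma_-^2+\mathcal E,\tag{2.5}
$$

$$
\frac{d(\mathcal VH)}{dt}=\mathcal V\left[(\bar m-1)P+V+\frac\rho3\right],\tag{2.6}
$$

$$
\frac{d(\mathcal V\Sigma)}{dt}=\frac23\mathcal V\rho,\qquad \frac{d(\mathcal V\Sigma_-)}{dt}=0,\tag{2.7}
$$

$$
\frac{d(\mathcal V\Pi)}{dt}=\mathcal V\left[(n+2\bar m)P-kV+2m\rho\right].\tag{2.8}
$$

A solution means a $C^1$ solution of this first-order system for $\varphi$, $\Pi$ and the metric variables. Appendix B shows that it is unique, even through instants where $\dot\phi=0$.

The field equations imply

$$
-\dot H=3\Sigma^2+3\Sigma_-^2+\bar mP+\tfrac23\rho,\qquad \dot{\mathcal E}=-6\bar mHP-4h\rho .\tag{2.9}
$$

Two further quantities organize the analysis. The first is monotone:

$$
J=\mathcal V(\Pi+kh-3k\Lambda\Sigma),\qquad \dot J=(n-n_c)\mathcal VP.\tag{2.10}
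$$

The second does not depend on $\phi$:

$$
W=(V^M\rho)^{1/(1+M)}\propto e^{-2\gamma\tau},\qquad W\le V+\rho.\tag{2.11}
$$

## III. Anisotropic power-law inflationary solutions

### A. Exact solutions at the tuned exponent

Let $n=n_c$. Take $\alpha=\zeta\ln t+\text{const}$, $\sigma=\eta\ln t$, $\sigma_-=0$ and $\phi=\phi_0t^{-2/k}$, with $\zeta>1/3$. Put

$$
u=V_0\phi_0^k,\qquad \Gamma=\bar m\,wV_0^{\bar m-1}(2/k^2)^{\bar m}.
$$

Then $t^2V=u$ and $t^2\bar mP=\Gamma u^{1-\bar m}$.

The requirement $\rho\propto t^{-2}$ gives $\zeta+\eta=\Lambda$. The constant $J$ scales as $t^{3\zeta-1}$, so it vanishes. Together with Eq. (2.7) this gives

$$
t^2\bar mP=\Lambda(1-3\eta),\qquad t^2\rho=\tfrac32\eta(3\zeta-1).
$$

Hence $0<\eta<1/3$. Equation (2.5) fixes $u$, after which Eq. (2.6) holds identically. What remains is

$$
\begin{gathered}
\Lambda(1-3\eta)\,u(\eta)^{\bar m-1}=\Gamma,\\
u(\eta)=3\Lambda^2-2\Lambda+\frac{\Lambda(1-3\eta)}{\bar m}-\frac32\eta(3\Lambda-1-3\eta).
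\end{gathered}\tag{3.1}
$$

Since $\Lambda>1$, the function $u$ is positive and decreasing on $[0,1/3]$. Thus Eq. (3.1) has a root $\eta_\Gamma\in(0,1/3)$, necessarily unique, exactly when

$$
\Gamma<\Gamma_c\equiv\Lambda^{\bar m}(3\Lambda-2\mu)^{\bar m-1}.\tag{3.2}
$$

The solution of Ref. [11] is the case $\phi_0=1$. For $\bar m=1$, Eq. (3.2) is the KSW condition $4w<k(k+2m)$.

The isotropic power law with $\rho=0$ satisfies instead

$$
\zeta^{\bar m}(3\zeta-2\mu)^{\bar m-1}=\Gamma .\tag{3.3}
$$

This has a root $\zeta_\Gamma\ge\Lambda$, again unique, exactly when $\Gamma\ge\Gamma_c$.

### B. Late-time power laws for arbitrary exponents

Define

$$
n_1=n_c+\bar m\left(3m-\frac k2\right),\qquad n_2=n_c+\bar m\left(3m+\frac k2\right).\tag{3.4}
$$

**Main result.** Every solution with $p_A\ne0$ and initial $H>0$ exists for all later times. It satisfies $\Sigma_-/H\to0$ and, as $t\to\infty$, has the following behavior.

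| Case | Range | $\zeta=\lim tH$ | $\eta=\lim t\Sigma$ | Holds for |
|---|---|---|---|---|
| (a) | $n<n_c$ | $\infty$ | only $\Sigma/H\to0$ is claimed | all solutions |
| (b) | $n=n_c,\ \Gamma\ge\Gamma_c$ | $\zeta_\Gamma$ | $0$ | all solutions |
| (c) | $n=n_c,\ \Gamma<\Gamma_c$ | $\Lambda-\eta_\Gamma$ | $\eta_\Gamma$ | all solutions |
| (d) | $n_c<n\le n_1$ | $\dfrac mk+\dfrac16$ | $\dfrac13$ | all solutions |
| (e) | $n_1<n<n_2$ | $\dfrac13+\dfrac{n-n_c}{3\bar mk}$ | $\dfrac{n_2-n}{3\bar mk}$ | generic solutions |
| (f) | $n\ge n_2$ | $\dfrac13+\dfrac{n-n_c}{3\bar mk}$ | $0$ | generic solutions |

In cases (e) and (f), any remaining solution has the limits of case (d). The initial data of such solutions form a meagre set, that is, a countable union of nowhere dense sets.

In case (d) we also have

$$
t^2K\to0,\qquad t^2\rho\to\tfrac12(3\Lambda-2),\qquad t^2V\to\tfrac M2(3\Lambda-2),\qquad -\dot H/H^2\to1/\zeta .\tag{3.5}
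$$

This limit is inflationary when $m>5k/6$. For the values $\bar m=1$, $k=0.1$, $m=50$ used in Ref. [11], case (d) covers $-2<n\le147.95$.

Case (d) also contains an ordinary massive scalar field, $n=0$, $\bar m=w=1$, $k=2$, whenever $m\ge1$. For $m>5/3$, any nonzero electric field makes this model inflate forever, with $\zeta=m/2+1/6$. Without that field the scalar would oscillate and give $\zeta=2/3$ [14].

## IV. Stability analysis: Dynamical system approach

### A. Properties common to all solutions

*Global existence.* By Eq. (2.5), $H$ cannot vanish and $|\Sigma|<H$, so $0<h<2H$. By Eq. (2.9), $H$ decreases, so $P$, $V$ and $\rho$ are bounded. On a finite time interval, the bound on $V$ controls $\varphi$ from above and the bound on $\rho$ controls it from below. Equation (2.4) then bounds $\Pi$, so the solution continues for all time.

*Bounds on the deceleration.* Put $\Omega=V/(3H^2)$, $\bar X=\Sigma/H$ and $\epsilon=-\dot H/H^2$. Since $K/2\le\bar mP\le K$, Eqs. (2.5) and (2.9) give

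$$
\tfrac32(1+\bar X^2-\Omega)\le\epsilon\le3(1-\Omega).\tag{4.1}
$$

*The Hubble rate tends to zero.* Suppose that $H\to H_\infty>0$. By Eq. (4.1), $\int(3H^2-V)\,dt<\infty$. While $V\ge H_\infty^2$, the field $\varphi$ lies in a compact set and $\dot V$ is bounded. Hence $V\to3H_\infty^2$. Then $P,\rho,\Pi\to0$, while Eq. (2.8) gives $\dot\Pi\to-3kH_\infty^2$. This is a contradiction.

*The product $\mathcal VH$ diverges.* It is increasing, with derivative at least $\mathcal VW/3$. If it were bounded, $\mathcal V$ would be comparable to $t$. Since $\tau\le2\alpha+\text{const}$ and $\gamma<1$, we would have $\mathcal VW\ge Ct^{-1/3}$. This is not integrable, which is a contradiction.

Equation (2.7) now yields

$$
\Sigma_-/H\to0,\qquad \liminf\Sigma/H\ge0 .\tag{4.2}
$$

In particular $\alpha,\tau\to\infty$, and $h$ is eventually comparable to $H$.

*Case (a).* If $n<n_c$, then $\beta<1/2\le\mu$, and Eq. (2.4) gives

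$$
|\dot\varphi|/H=CP^{1-\mu}V^{\mu-\beta}/H\le C'H^{1-2\beta}\to0 .
$$

Hence $d\ln\Omega/d\alpha=2\epsilon+o(1)\ge3(1-\Omega)+o(1)$, which forces $\Omega\to1$. Therefore $\Sigma/H\to0$ and $\epsilon\to0$, and so $tH\to\infty$.

### B. Dynamical variables

Let a prime denote $d/d\tau$ and a hat denote division by $h^2$. Define

$$
\xi=\frac\Sigma h,\qquad Y=\frac{\Sigma_-}h,\qquad p=-\frac{\Pi}{kh},\qquad s=-\frac k2\varphi' .
$$

The field equations give the exact relations

$$
\hat{\mathcal E}=3(1-2\xi)-3Y^2,\qquad \hat K=2\mu ps,\qquad \frac{J}{k\mathcal Vh}=1-p-3\Lambda\xi,\tag{4.3}
$$

$$
\xi'=\tfrac23\hat\rho-\xi(\hat{\mathcal E}-ps),\qquad \epsilon_h\equiv-(\ln h)'=3\xi+ps+3Y^2 .\tag{4.4}
$$

We know that $Y\to0$, $\liminf\xi\ge0$ and $\xi<1/2$. By a *limit solution* we mean a limit of the shifted variables on $[\tau_l,\tau_l+1]$ along a sequence $\tau_l\to\infty$.

Suppose that the averages of $\epsilon_h$ over intervals of any fixed length tend to $\bar\epsilon>0$. Dominated convergence then gives

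$$
th=o(1)+\int_0^{\tau-\tau_0}\frac{h(\tau)}{h(\tau-y)}\,dy\;\longrightarrow\;\frac1{\bar\epsilon}.\tag{4.5}
$$

If $\xi$ converges as well, this determines the limits of $tH=(1-\xi)th$ and $t\Sigma=\xi th$.

### C. Global stability at the tuned exponent

Let $n=n_c$. Then $J$ is constant, so $p=1-3\Lambda\xi+o(1)$. The definition of $\Pi$ becomes

$$
\Gamma s|s|^{2\bar m-2}=p\hat V^{\bar m-1},\tag{4.6}
$$

so $s$ is bounded. With $z=\ln(\rho/V)$ we obtain

$$
\begin{gathered}
(\ln\hat V)'=2(1-p)(\gamma-s)+o(1),\qquad z'=4\Lambda(s-\gamma),\\
\hat V+\hat\rho=3-2\gamma+2p(\gamma-\mu s)+o(1).
\end{gathered}\tag{4.7}
$$

The variables $\xi$, $\hat V$, $\hat\rho$ and $\lambda=1/(1+e^z)$ have bounded derivatives, so limit solutions exist along subsequences. They satisfy these equations without error terms, and they have $p\le1$.

*A monotone function.* Let $F(p)=p(3-2\gamma+\gamma p/\bar m)^{\bar m-1}$. For $\lambda\in[0,1]$, let $\bar p(\lambda)$ be the largest $p\in[0,1]$ with

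$$
\lambda^{\bar m-1}F(p)\le\Gamma\gamma^{2\bar m-1},
$$

where $\lambda^0=1$. The function $\bar p$ is continuous and positive. It equals $1$ identically if $\Gamma\ge\Gamma_c$, because $F(1)=\Gamma_c\gamma^{2\bar m-1}$. Define

$$
L=\ln\hat V+\frac\gamma2\int_0^z(1-\bar p)\,dz\;\le\;\ln(\hat V+\hat\rho).
$$

By Eq. (4.7),

$$
L'=D+o(1),\qquad D=2(s-\gamma)(p-\bar p).\tag{4.8}
$$

We claim that $D\ge0$ on limit solutions. If $p\le0$, then $s\le0$ and $D>0$. If $p>0$, Eqs. (4.6) and (4.7) give

$$
\Gamma s^{2\bar m-1}=p\lambda^{\bar m-1}\left[3-2\gamma+2p(\gamma-\mu s)\right]^{\bar m-1}.
$$

The left side increases with $s$. The right side does not increase, and it equals $\lambda^{\bar m-1}F(p)$ at $s=\gamma$. Thus $s-\gamma$ has the sign of $\lambda^{\bar m-1}F(p)-\Gamma\gamma^{2\bar m-1}$. This proves the claim. It also shows that $D=0$ only if $s=\gamma$, or if $p=1$ and $s<\gamma$.

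*Limit solutions with $D\equiv0$.* On such a solution $\hat V$ is constant by Eq. (4.7). By Eq. (4.6), $p$ then takes at most two values, so it is constant. Hence $s$, $\hat\rho$ and $\xi$ are constant, and Eq. (4.4) gives $\frac23\hat\rho=\xi(\hat{\mathcal E}-ps)$. There are two possibilities.

- If $p<1$, then $s=\gamma$. Setting $p=1-3\eta$ and $\hat V=\gamma^2u$ turns these relations into Eq. (3.1), so $\Gamma<\Gamma_c$.
- If $p=1$, then $\xi=\hat\rho=0$ and $0<s\le\gamma$. Setting $\zeta=1/s$ gives Eq. (3.3), so $\Gamma\ge\Gamma_c$.

For each $\Gamma$ there is therefore exactly one such limit solution. The function $L$ has a finite value $L_*$ on it.

*Convergence.* By Appendix A, $L$ tends to $L_*$ or to $-\infty$. In the latter case there would be a sequence with $L(\tau_l+1)\le L(\tau_l)$. Its limit solution would have $D\equiv0$, forcing $L(\tau_l)\to L_*$, which is a contradiction. Hence $L\to L_*$, and every limit solution is the fixed point. Equation (4.5) now proves cases (b) and (c).

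*Linear stability.* The anisotropic fixed point is also linearly stable throughout $\Gamma<\Gamma_c$. The variables $Y$ and $J/(\mathcal Vh)$ decay at the rate $A=\gamma(3\zeta-1)>0$. On the surface where both vanish, linearizing Eqs. (4.4), (4.6) and (4.7) for $y=\delta\ln\hat V$ gives

$$
y''+Ay'+\frac{2\gamma(1-p)}{(2\bar m-1)p}\left[2\Lambda\hat V+(\bar m-1)p\left(\frac2{\bar m}+3-3\gamma+2\gamma p\right)\right]y=0 .
$$

Both coefficients are positive, since $0<p<1$ and $\gamma<1$. This settles the stability question left open in Ref. [11].

## V. Anisotropic power-law inflation beyond the tuned exponent

From now on $n>n_c$, that is, $\beta>1/2$.

### A. Decay of the scalar momentum

We first show that $p\to0$. If $\beta\ge\mu$, Eq. (2.4) gives $|\Pi|/H\le CH^{2\beta-1}\to0$ at once.

If $\beta<\mu$, put $\theta=\mu-\beta$ and $G=\Omega^\theta\Pi/H$. Then $|G|\le CH^{2\beta-1}\to0$. The weight $\Omega^\theta$ cancels the $P$ term in Eq. (2.8), leaving

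$$
\frac{dG}{d\alpha}=\Omega^\theta\left(\frac{2m\rho}{H^2}-3k\Omega\right)+O(G).\tag{5.1}
$$

The function $N=\ln(W/H^2)$ has a bounded derivative, and by Eq. (4.1),

$$
\frac{dN}{d\alpha}=2\epsilon-2\gamma(1+\bar X)\ge\frac23-3\Omega .\tag{5.2}
$$

Suppose that $N$ is unbounded below. Then there are $\alpha_l\to\infty$ with $N(\alpha_l)\to-\infty$ and $N(\alpha_l+1)\le N(\alpha_l)$. On these unit intervals $\Omega^\theta\rho/H^2\to0$ uniformly. Integrating Eq. (5.1) gives $\int\Omega^{1+\theta}d\alpha\to0$. Equation (5.2) then makes $N$ increase by at least $2/3-o(1)$, which is a contradiction.

So $N$ is bounded below, and hence $\Omega$ is bounded away from zero. It follows that $\Pi/H=G\Omega^{-\theta}\to0$.

Since $J$ is nondecreasing and $\mathcal Vh\to\infty$, Eq. (4.3) now gives

$$
0\le\liminf\xi\le\limsup\xi\le\xi_0\equiv\gamma/3<1/3 .\tag{5.3}
$$

### B. Averaged equations

The energy fractions $(\kappa,v,r)=(K,V,\rho)/\mathcal E$ lie in the triangle $\kappa+v+r=1$, $\kappa,v,r\ge0$. They may oscillate rapidly. However, the combination

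$$
\omega=W/\mathcal E=(v^Mr)^{1/(1+M)}
$$

varies slowly, because Eq. (2.9) gives

$$
(\ln\omega)'=3(1-\xi)\kappa/\mu+4r-2\gamma .\tag{5.4}
$$

Its maximum $\omega_m$ on the triangle is attained only at $\kappa=0$, $v=Mr$. By homogeneity, $\kappa\le1-\omega/\omega_m$.

We have $(\ln v)'=-2s+O(1)$, $(\ln r)'=2Ms+O(1)$ and $2ps=\hat{\mathcal E}\kappa/\mu$. For $i,j\ge0$, Eq. (2.8) therefore gives

$$
(v^ir^jp)'=-\hat{\mathcal E}\,v^ir^j\left[(\beta-\mu+i-Mj)\frac\kappa\mu-v+Mr\right]+O(p).\tag{5.5}
$$

Take any sequence $\tau_l\to\infty$. Along a subsequence, the shifted $\xi$ and $\omega$ converge uniformly on $[0,1]$. By the fundamental theorem on Young measures [19], we may also assume that there are probability measures $\langle\cdot\rangle_\tau$ on the triangle such that each continuous function of the shifted $(\kappa,v,r)$ converges weak-$*$ to its average.

The left side of Eq. (5.5) tends to zero as a distribution, while $\hat{\mathcal E}\to3(1-2\xi)>1$ uniformly. So for almost every $\tau$, the measure is carried by the level set of $\omega(\tau)$ and satisfies

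$$
\left\langle v^ir^j\left[(\beta-\mu+i-Mj)\frac\kappa\mu-v+Mr\right]\right\rangle=0\tag{5.6}
$$

for all rational $i,j\ge0$. Put $\chi=\langle\kappa\rangle/\mu$. Equation (5.6) has three consequences.

**1. The virial relation.** Taking $i=j=0$ gives $\langle r\rangle=\frac\gamma2(1-\beta\chi)$.

**2. For $0<\omega<\omega_m$ the measure is unique.** Parametrize the level set by $\psi=\ln v$. On it,

$$
\kappa=1-e^\psi-\omega^{1+M}e^{-M\psi},\qquad \kappa_\psi=Mr-v,
$$

and $\kappa$ has simple zeros at the two endpoints. Polynomials in $v$ are dense in $C^1$, so Eq. (5.6) gives, for every $C^1$ function $g$,

$$
\left\langle\kappa\,[g_\psi+(\beta-\mu)g]/\mu+\kappa_\psi g\right\rangle=0 .
$$

In the interior, the integrand equals $(\kappa\mathcal Dg)_\psi/(\mu\mathcal D)$, where $\mathcal D=\kappa^{\mu-1}e^{(\beta-\mu)\psi}$. Taking $g$ with compact support shows that the measure is a multiple of $\mathcal D\,d\psi$ there.

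That integrable density satisfies the identity by itself. Atoms at the endpoints are then excluded, because $\kappa_\psi\ne0$ there. Hence $\chi$ is a positive function $\chi(\omega)$, and

$$
\chi(\omega)\le(1-\omega/\omega_m)/\mu .\tag{5.7}
$$

**3. At $\omega=0$ we still have $\chi>0$.** Otherwise the measure would sit at the vertices $v=1$ and $r=1$. The choices $(i,j)=(1,0)$ and $(0,1)$ show that neither vertex carries mass.

If $\beta>\mu$ we can say more. Take $i=0$ and $0<j<(\beta-\mu)/M$. Since $vr=0$, the integrand in Eq. (5.6) vanishes where $r=0$ and is positive where $r>0$. Thus $\langle r\rangle=0$ and $\chi(0)=1/\beta$.

Equation (5.6) is preserved under weak limits of measures. So for $\beta>\mu$, the function $\chi$ is continuous on $[0,\omega_m]$.

Inserting the virial relation into Eqs. (4.4) and (5.4), we find that limit solutions obey

$$
(\ln\omega)'=3\chi(\xi_*-\xi),\qquad \xi'=3(1-2\xi)\left[\xi_0-\xi-\frac\chi2(1-\xi_*-\xi)\right],\tag{5.8}
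$$

$$
\langle\epsilon_h\rangle=3\xi+\frac32(1-2\xi)\chi,\qquad \xi_*\equiv1-\frac{2\gamma\beta}3=\gamma\,\frac{n_2-n}{3\bar mk}.\tag{5.9}
$$

If the limiting $\omega$ is zero, the first equation describes the limit of $\ln\omega(\tau_l+\cdot)-\ln\omega(\tau_l)$. Note that $\xi_*=\xi_0$ at $n=n_1$ and $\xi_*=0$ at $n=n_2$. Also, $n>n_1$ implies $\beta>(3\Lambda-1)/2>1>\mu$.

Two boundary behaviors will be needed.

**(I)** Suppose that $\omega\to\omega_m$. Then $\kappa\to0$, $r\to\gamma/2$, and $\xi'=3(1-2\xi)(\xi_0-\xi)+o(1)$. By Eq. (5.3), $\xi\to\xi_0$, so $\epsilon_h\to\gamma$. This gives the limits of case (d), including Eq. (3.5).

**(II)** Suppose that $\omega\to0$ and $\beta>1$. Then limit solutions obey $\xi'=-3(1-2\xi)(1-\frac1{2\beta})\xi\le-\xi/2$. Hence $\limsup\xi\le e^{-1/2}\limsup\xi$, so $\xi\to0$ and $\langle\epsilon_h\rangle=3/(2\beta)$. This gives the limits of case (f).

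### C. Late-time attractors

*The range $n_c<n\le n_1$.* Here $\xi_*\ge\xi_0\ge\xi$, so $\ln\omega$ is nondecreasing on limit solutions.

Its increment vanishes only if $\omega\equiv\omega_m$. Indeed, on a subinterval where $\omega<\omega_m$ we have $\chi>0$ almost everywhere. A vanishing increment would force $\xi\equiv\xi_*=\xi_0$ there. But Eq. (5.8) would then give $\xi'=-\frac32(1-2\xi_0)^2\chi<0$.

This argument also covers limits with $\omega=0$, so it excludes $\ln\omega\to-\infty$. Appendix A gives $\omega\to\omega_m$, and (I) proves case (d).

*The range $n_1<n<n_2$.* Here $0<\xi_*<\xi_0$. Put

$$
\chi_*=\frac{2(\xi_0-\xi_*)}{1-2\xi_*}\in(0,1),\qquad\text{so that}\qquad 1-\beta\chi_*=\frac{\xi_*(1-\xi_0-\xi_*)}{\xi_0(1-2\xi_*)}>0 .
$$

The square bracket in Eq. (5.8) can be written as

$$
-\left(1-\frac{\chi_*}2\right)(\xi-\xi_*)-\frac12(\chi-\chi_*)(1-\xi_*-\xi).
$$

Define

$$
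L=\ln\frac{1-2\xi}{(1-\xi_*-\xi)^2}+\Phi(\omega),\qquad \frac{d\Phi}{d\omega}=\frac{\chi(\omega)-\chi_*}{\omega\,\chi(\omega)} .
$$

The function $\Phi$ tends to $-\infty$ as $\omega\to0$, because $\chi(0)>\chi_*$. It also tends to $-\infty$ as $\omega\to\omega_m$, by Eq. (5.7). Hence $L$ is bounded above. Along limit solutions the terms containing $\chi-\chi_*$ cancel, and

$$
L'=\frac{3(2-\chi_*)(\xi-\xi_*)^2}{1-\xi_*-\xi}\ge0 .\tag{5.10}
$$

A limit solution that starts with finite $L$ therefore stays inside $0<\omega<\omega_m$.

If $L$ is constant on it, then $\xi\equiv\xi_*$ and $\chi\equiv\chi_*$, so $\omega$ is a critical point of $\Phi$. By Sard's theorem, the critical values of a $C^1$ function of one variable have measure zero. Appendix A applies and leaves two possibilities.

- *$L$ has a finite limit.* Then every limit solution has $\xi\equiv\xi_*$ and $\chi\equiv\chi_*$, so $\langle\epsilon_h\rangle=\gamma$. Equation (4.5) gives the limits of case (e).
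- *$L\to-\infty$.* By continuity, either $\omega\to0$ or $\omega\to\omega_m$. If $\omega\to0$, then (II) gives $\xi\to0$, and the unit increments of $\ln\omega$ tend to $3\xi_*/\beta>0$, which is impossible. So $\omega\to\omega_m$, and (I) applies.

*The range $n\ge n_2$.* Here $\xi_*\le0\le\xi$, so $-\omega$ is nondecreasing on limit solutions. It can be constant with $0<\omega<\omega_m$ only if $\xi\equiv\xi_*=0$. That is impossible, since Eq. (4.4) would give $\xi'=2\langle r\rangle>0$.

By Appendix A, either $\omega\to0$, which is case (f) by (II), or $\omega\to\omega_m$, which is (I).

## VI. Genericity of the oscillating solutions

It remains to show that for $n>n_1$, the data leading to $\omega\to\omega_m$ form a meagre set. We use Gromov's non-squeezing theorem [20]: if a ball of radius $R$ embeds symplectically in the product of a disc in a conjugate plane with the remaining coordinates, then the disc has area at least $\pi R^2$.

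Fix $p_A$ and use $\tau$ as time. The field equations become Hamilton's equations for

$$
\mathcal H=\mathcal V\left[h+\frac{\mathcal E+3\Sigma_-^2}{h}\right],\qquad \mathcal V=e^{(\alpha-2\sigma)+2\tau},
$$

with the conjugate pairs

$$
(\varphi,\ \mathcal V\Pi),\qquad(\alpha-2\sigma,\ -2\mathcal Vh),\qquad(\sigma_-,\ 6\mathcal V\Sigma_-).
$$

The initial data at $\tau=0$ form the open set $h>0$ in $\mathbb R^6$. Solutions exist for all $\tau\ge0$. They are unique, and hence depend continuously on the data.

For each integer $l\geq 0$, let $\mathcal X_l$ be the set of data whose solutions satisfy

$$
\omega\ge\omega_m/2,\qquad \xi\ge(\xi_0+\xi_*)/2\qquad\text{for all }\tau\ge l .
$$

Each $\mathcal X_l$ is closed. Since $\xi_*<\xi_0$, statement (I) shows that every datum with $\omega\to\omega_m$ lies in some $\mathcal X_l$.

Suppose that $\mathcal X_l$ contains a closed ball, and consider the image of that ball at a time $\tau\ge l$. The fractions $v$ and $r$ are bounded away from zero, so $z=\ln(\rho/V)$ is bounded. Thus $\varphi$ lies in an interval of fixed length whose position depends only on $\tau$. By Eq. (2.4), $|\mathcal V\Pi|\le C\mathcal VW^\beta$, and

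$$
(\ln\mathcal VW^\beta)'=3(\xi_*-\xi)\le-\tfrac32(\xi_0-\xi_*)<0 .
$$

So the image projects into a rectangle in the $(\varphi,\mathcal V\Pi)$ plane whose area tends to zero. An area-preserving affine map places this rectangle in a disc of comparable area. For $\bar m=1$ the flow is smooth and symplectic, so this contradicts Gromov's theorem.

For $\bar m>1$, replace $|\Pi|^{1/\mu}$ in $\mathcal H$ by $(\Pi^2+\delta^2)^{1/(2\mu)}$. The resulting smooth vector fields converge locally uniformly as $\delta\to0$. By uniqueness, their flows converge uniformly on the ball up to any fixed $\tau$. For small $\delta$ they embed the ball symplectically over a slightly larger rectangle, which gives the same contradiction.

Each $\mathcal X_l$ is therefore nowhere dense. This completes the proof of the main result.

## VII. Conclusions

We have classified the future of all expanding diagonal Bianchi type I solutions of the SB and modified SB models with a nonzero electric field, for $2m>k>0$. Generic solutions keep a nonzero limit of $\Sigma/H$ exactly when $n_c<n<n_2$, or when $n=n_c$ and $\Gamma<\Gamma_c$. The single exponent of Ref. [11] is thereby enlarged to an interval of length $\bar m(3m+k/2)$, and local stability is replaced by convergence from arbitrary initial anisotropy.

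In case (d), the scalar field sits at the moving minimum of $V+\rho$, and $\Sigma/H$ tends to $\epsilon/3$. This ratio is familiar as the large-slope limit of the KSW fixed point [5,7]. For $\bar m=1$, following that fixed point would predict the same limit for every $n>-2$. The classification shows that this prediction holds for $n\le n_1$ and fails generically beyond it, where the oscillations of the scalar field retain a finite share of the energy.

The results concern homogeneous solutions of the form (2.2) only. Genericity is meant in the sense of Baire category, and we have not shown that the exceptional set has measure zero. We make no claim about primordial spectra, the end of inflation, or inhomogeneous stability. The last question needs separate study: the minimum of $V+\rho$ scales as $|p_A|^\gamma$, which is concave in the electric flux, and this suggests that sub-horizon modes may grow.

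## Appendix A: A convergence principle

The following is a version of a standard Lyapunov argument [21].

*Let $L(\tau)\in[-\infty,\infty)$ be continuous and bounded above, and let $\mathcal C\subset\mathbb R$ have empty interior. Suppose that every sequence $\tau_l\to\infty$ with $L(\tau_l)$ bounded has a subsequence along which $L(\tau_l+\cdot)$ converges uniformly on $[0,1]$ to a nondecreasing function. Suppose also that this function can be constant only with a value in $\mathcal C$. Then $L$ tends to a point of $\mathcal C$ or to $-\infty$.*

*Proof.* If $L$ has no limit, choose $\liminf L<\ell_1<\ell<\limsup L$ with $\ell\notin\mathcal C$. There are intervals $[\tau_l,\tilde\tau_l]$, with $\tau_l\to\infty$, on which $L\le\ell$, $L(\tau_l)=\ell$ and $L(\tilde\tau_l)=\ell_1$.

The limit function starts at $\ell$ and is nondecreasing, so $\tilde\tau_l>\tau_l+1$ for large $l$. It is then also bounded above by $\ell$, and so it equals $\ell$ identically. This contradicts $\ell\notin\mathcal C$.

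Hence $L$ has a limit. If the limit is finite, all limit functions are constant, so it lies in $\mathcal C$. ∎

## Appendix B: Uniqueness at turning points

For $\bar m>1$ we have $\dot\varphi\propto\operatorname{sgn}(\Pi)\,|\Pi|^{c_s^2}$, where $c_s^2=1/(2\bar m-1)$. This is the only term in the system that is not locally Lipschitz, so it suffices to consider data with $\Pi=0$ at $t=0$.

Equation (2.8) gives $\dot\Pi=\mathcal F+O(|\Pi|)$, where $\mathcal F=2m\rho-kV$. If $\mathcal F(0)\ne0$, then $\Pi\sim\mathcal F(0)\,t$. Otherwise $\dot{\mathcal F}(0)=-8mh\rho<0$ and $\Pi\sim\frac12\dot{\mathcal F}(0)\,t^2$. In either case, two solutions with the same data have momenta of the same sign, with $|\Pi|\ge ct^2$ for small $t>0$.

Let $d(t)$ be the supremum on $[0,t]$ of the difference between their other variables. Equation (2.8) gives $|\Delta\Pi|\le Ct\,d(t)$. The mean value theorem gives $|\Delta\dot\varphi|\le Ct^{2c_s^2-2}|\Delta\Pi|+Cd(t)$. Therefore

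$$
d(t)\le C\int_0^t\left(1+y^{2c_s^2-1}\right)d(y)\,dy .
$$

The kernel is integrable, so Gronwall's inequality gives $d=0$. The same argument works for $t<0$.
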